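\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Repairing Partial Colorings at Reed's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a graph with $n$ vertices, maximum degree $\Delta$, and clique number $\omega$. Panconesi and Srinivasan found a local form of Brooks' theorem: a partial $\Delta$-coloring can be extended to one more vertex by recoloring $O(\log n)$ vertices. We prove that this remains true with fewer colors, and for list coloring. Lists of size
$\frac{\Delta+\omega}{2}+O\big(1+\frac{(\Delta-\omega)^2}{\Delta}\big)$
suffice. When $\Delta-\omega+12\leq \sqrt{\Delta}/55$, lists of size $\lceil\frac{\Delta+\omega}{2}\rceil$ suffice, which is within the bound conjectured by Reed. For every graph, lists of size $\lceil(1-\epsilon)(\Delta+1)+\epsilon\omega\rceil$ suffice, where $\epsilon>0$ is an absolute constant. At most $8+\ln n$ vertices change color. The proof is elementary: it counts the walks that an uncolored vertex can take.
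\end{abstract}

\section{Introduction}
How many colors can be saved over the greedy bound when large cliques are excluded? Let $G$ be a finite simple graph with $n$ vertices, maximum degree $\Delta$, clique number $\omega$, and chromatic number $\chi(G)$. By Brooks' theorem \cite{brooks}, $\Delta$ colors are enough if $\Delta\geq 3$ and $\omega\leq\Delta$. Borodin and Kostochka \cite{bk} conjectured that $\Delta-1$ colors are enough if $\Delta\geq 9$ and $\omega\leq\Delta-1$. Reed \cite{reed1} verified this for large $\Delta$, and King, Lu, and Peng \cite{klp} determined all connected graphs whose fractional chromatic number reaches $\Delta$. The conjecture has just been proved by Wang \cite{wang} and by Rabern and Vlessis \cite{rv}. The main problem left in this line of work is the following.

\medskip
{\bf Conjecture \cite{reed}:} Every graph $G$ satisfies
$$\chi(G)\leq\left\lceil\frac{\Delta+1+\omega}{2}\right\rceil.$$

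Its fractional version is a theorem \cite{mrbook}. Reed \cite{reed} proved the conjecture when $\Delta$ is large and $\omega/\Delta$ is very close to $1$. He deduced that $\chi(G)\leq\lceil(1-\epsilon)(\Delta+1)+\epsilon\omega\rceil$ for an absolute constant $\epsilon>0$. Murff and Arsiwalla \cite{ma} recently obtained $\epsilon=1/4$, and Delcourt and Postle \cite{dp} proved a bound of this form for list coloring. For large $\Delta$, Molloy and Reed \cite{mr} described the obstructions to saving up to about $\sqrt\Delta$ colors.

These results say that a coloring exists. For Brooks' theorem more is known. Panconesi and Srinivasan \cite{ps} showed that {\it every} $\Delta$-coloring of $G-r$ can be completed by recoloring a path of length $O(\log_\Delta n)$ starting at $r$. In this paper we prove a statement of this kind for Reed's bound.

A {\it list assignment} $L$ gives each vertex $v$ a set $L(v)$ of colors. A {\it partial $L$-coloring} $\varphi$ is a proper coloring of an induced subgraph in which each vertex uses a color from its list. Let $r$ be an uncolored vertex. A {\it repair of $\varphi$ at $r$} is a partial $L$-coloring whose domain is that of $\varphi$ together with $r$. It has {\it size at most $m$} if it agrees with $\varphi$ outside a connected set of at most $m$ vertices containing $r$.

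\begin{theorem}\label{main}
Let $G$ be a graph with $\Delta\geq1$, and let $k$ be either of the following numbers:
\begin{enumerate}
\item $\displaystyle \left\lceil\frac{\Delta+\omega}{2}\right\rceil+\left\lfloor\frac{3000(\Delta-\omega+12)^2}{\Delta}\right\rfloor$,
\item $\lceil(1-\epsilon)(\Delta+1)+\epsilon\omega\rceil$, where $\epsilon=5\cdot10^{-6}$.
\end{enumerate}
If all lists have size at least $k$, then every partial $L$-coloring has a repair of size at most $8+\ln n$ at every uncolored vertex.
\end{theorem}

Starting from the empty coloring, we see that $G$ is $k$-choosable. The second term in item 1 vanishes when $\Delta-\omega+12\leq\sqrt\Delta/55$, so in this range the list version of Reed's conjecture holds in a local form.

The coefficient $\frac12$ in item 1 cannot be improved. Following \cite{reed}, join a clique to a graph on $2j$ vertices with independence number $2$ and clique number $o(j)$. The resulting graph has $\chi(G)\geq\frac{\Delta+\omega}{2}-o(\Delta-\omega)$.

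The logarithm is also needed whenever $3\leq k\leq\Delta$. Take a rooted tree with all leaves at depth $h$, and give every vertex the same $k$ colors. Let the uncolored root have one child of each color, and let every other internal vertex have one child of each color different from its own. An internal vertex which receives a new color forces one of its children to change. Thus a repair at the root changes at least $h+1\geq\log_k n$ vertices.

Small repairs can be carried out in parallel. This gives the following consequence for the LOCAL model of distributed computing; see Bamas and Esperet \cite{be} for randomized algorithms for ordinary coloring with large $\Delta$.

\begin{corollary}\label{local}
For lists as in Theorem \ref{main}, an $L$-coloring of $G$ can be found by a deterministic LOCAL algorithm in $(\log n)^{O(1)}$ rounds.
\end{corollary}

Both parts of Theorem \ref{main} come from a single statement.

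\begin{theorem}\label{submain}
Let $k$, $s$, and $e$ be positive integers with $e\leq s$ and
$$Q:=\frac{ek}{100(s+5)^2}\geq 50.$$
Suppose that $\Delta\leq k+s-1$ and $\omega\leq k-s+3-2e$, and that all lists have size at least $k$. Then every partial $L$-coloring has a repair of size at most $8+2\log_Q n$ at every uncolored vertex.
\end{theorem}

\noindent{\bf Remark:} These results fall well short of Reed's conjecture. Item 1 of Theorem \ref{main} is useful only when $\omega/\Delta$ is close to $1$, and we have not optimized the constants. For identical lists and large $\Delta$, the mere existence of the colorings already follows from \cite{reed}. The new point is that an arbitrary partial coloring can be extended by so small a change. With $\Delta-1$ colors we need $\omega\leq\Delta-2$, so we do not obtain a local form of the Borodin--Kostochka conjecture.

\medskip
To prove Theorem \ref{submain}, we may delete all uncolored vertices but one. We may also shrink each list to exactly $k$ colors, keeping the color in use. A {\it state} is an $L$-coloring $\psi$ of $G-p$ for some vertex $p$, called its {\it hole}. A colored neighbor $w$ of a vertex $v$ is a {\it sole neighbor} of $v$ if $\psi(w)\in L(v)$ and no other neighbor of $v$ has color $\psi(w)$. Let $S_\psi(v)$ be the set of sole neighbors of $v$. For $u\in S_\psi(p)$, the {\it slide} to $u$ gives $p$ the color $\psi(u)$ and uncolors $u$; the result is a state with hole $u$.

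A state is {\it stuck} if it has no repair of size at most $6$. An edge is {\it open} if its ends have at most $3k/5$ common neighbors. We write $\Gamma(v)$ for the neighborhood of $v$. The proof consists of two lemmas, both under the hypotheses of Theorem \ref{submain}.

\begin{lemma}\label{exits}
Let $\psi$ be a stuck state with hole $p$. For all but at most $44s^2/e$ vertices $u\in S_\psi(p)$, either $pu$ is open, or there are at least $e$ vertices $y\in S_\psi(u)\setminus\Gamma(p)$ such that $uy$ is open.
\end{lemma}

\begin{lemma}\label{walk}
Let $T=\lfloor\log_Q n\rfloor+1$. From any state, a state which is not stuck can be reached by at most $2T$ slides.
\end{lemma}

Lemma \ref{walk} implies Theorem \ref{submain}. Indeed, the slides and the final repair together affect a connected set of at most $(2T+1)+5$ vertices.

Moving an uncolored vertex is a classical device; it is used in \cite{ps} and in the partition arguments of \cite{cr,ma}. To prove Lemma \ref{walk}, we show that the hole has many ways to go forward but few ways to arrive at a given vertex. Comparisons of this type were used for edge colorings by Greb\'{\i}k and Pikhurko \cite{gp} and by Bernshteyn \cite{bern}. Walks which interfere with their own past are discarded by the counting technique of Rosenfeld \cite{ros}.

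Section 2 contains the local recoloring arguments and proves Lemma \ref{exits}. Section 3 proves Lemma \ref{walk}. In section 4 we derive Theorem \ref{main} and Corollary \ref{local}.

\section{Proof of Lemma \ref{exits}}

The hypotheses of Theorem \ref{submain} give
\begin{equation}\label{eq:small}
1\leq s\leq \frac{s^2}{e}\leq\frac{k}{5000}\quad\mbox{and}\quad \Delta\leq 1.001k.
\end{equation}
For a state $\psi$, put $D_\psi(v)=\Gamma(v)\setminus S_\psi(v)$. We omit the subscript when only one state is involved.

Suppose that exactly $c$ colors of $L(v)$ appear on $\Gamma(v)$. Then $c-|S(v)|$ of them appear at least twice. If $v$ has $d'$ colored neighbors, this gives
\begin{equation}\label{eq:S}
|S(v)|\geq 2c-d'.
\end{equation}
Since $d'\leq|\Gamma(v)|\leq k+s-1$, we also have
\begin{equation}\label{eq:D}
|D(v)|\leq 2(k+s-1-c).
\end{equation}

For $w\in S(v)$, the notation $v\leftarrow w$ means that $v$ receives the present color of $w$. Suppose that we make one such assignment for each vertex $v$ of a set $X$ containing the hole, all at once, and that each vertex $w$ used also lies in $X$. No conflict arises between $X$ and its complement. So the result is an $L$-coloring of $G$, provided that vertices of $X$ which receive the same color are non-adjacent.

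For the rest of this section, $\psi$ is a stuck state with hole $p$. Each recoloring below affects a connected set of at most six vertices containing $p$. Thus it yields a contradiction as soon as it is proper.

\begin{lemma}\label{basic}
We have $k-s+1\leq|S(p)|\leq k$ and $|D(p)|\leq 2s$. Moreover, the following hold for $u\in S(p)$ and $y\in S(u)$.
\begin{enumerate}
\item $|S(u)|\geq k-s$, $|D(u)|\leq2s$, and $|D(y)|\leq 2s$.
\item If $u\in S(y)$, then $y$ is adjacent to $p$.
\item If $u\in S(y)$, then $y$ is adjacent to every $c\in S(p)\setminus\{y\}$ with $u\in S(c)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} All $k$ colors of $L(p)$ appear on $\Gamma(p)$. The bounds for $p$ follow from (\ref{eq:S}) and (\ref{eq:D}).

If a color of $L(u)\setminus\{\psi(u)\}$ were absent from $\Gamma(u)$, we could give it to $u$ and let $p\leftarrow u$. If a color of $L(y)\setminus\{\psi(y)\}$ were absent from $\Gamma(y)$, it would differ from $\psi(u)$; we could give it to $y$ and let $u\leftarrow y$, $p\leftarrow u$. Hence each of $u$ and $y$ sees $k-1$ colors of its list. As $u$ has at most $k+s-2$ colored neighbors, item 1 follows from (\ref{eq:S}) and (\ref{eq:D}).

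If item 2 fails, use $p\leftarrow u$, $y\leftarrow u$, $u\leftarrow y$. Suppose that item 3 fails for $c$. Then $\psi(c)\neq\psi(y)$, since $c\in\Gamma(u)$ and $y\in S(u)$. Use
$$y\leftarrow u,\quad c\leftarrow u,\quad u\leftarrow y,\quad p\leftarrow c.$$
Only the non-adjacent vertices $y$ and $c$ receive the same color. \hfill$\square$

\begin{lemma}\label{heavy}
There are at most $20s$ vertices $u\in S(p)$ such that $pu$ is not open and $uy$ is not open for some $y\in S(u)\setminus\Gamma(p)$.
\end{lemma}

\noindent{\bf Proof:} Consider such $u$ and $y$. The vertices $p$, $u$, $y$ have more than $\frac{6k}{5}-\Delta\geq\frac k5-s$ common neighbors. By Lemma \ref{basic} and (\ref{eq:small}), at least $\frac k5-5s\geq\frac{k}{10}$ of them lie in $S(p)\cap S(y)$. Let $c$ be one of these. If $u\in S(c)$, then
$$p\leftarrow c,\quad y\leftarrow c,\quad c\leftarrow u,\quad u\leftarrow y$$
is proper, because $c,u,y$ form a triangle and $py$ is a non-edge. Therefore $u\in D(c)$ for at least $k/10$ vertices $c\in S(p)$. The lemma follows since $\sum_{c\in S(p)}|D(c)|\leq 2sk$. \hfill$\square$

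\medskip
The next lemma is the only place where the clique number is used.

\begin{lemma}\label{poor}
There are at most $24s^2/e$ vertices $u\in S(p)$ with $|S(u)\setminus\Gamma(p)|<e$.
\end{lemma}

\noindent{\bf Proof:} Let $K$ be the set of these vertices, and suppose that $|K|>24s^2/e$. For each $u\in K$, Lemma \ref{basic} gives
\begin{equation}\label{eq:K}
|S(u)\cap\Gamma(p)|\geq k-s-e+1\quad\mbox{and hence}\quad|\Gamma(p)\setminus S(u)|\leq 3s.
\end{equation}
For $u\in K$, let $A(u)=\{c\in K: u\in S(c)\}$. Let $Z$ be the set of $u\in K$ with $|A(u)|\geq\frac34|K|$. By (\ref{eq:K}), at most $3s|K|$ pairs $(u,c)\in K\times K$ have $u\notin S(c)$. Thus $|K\setminus Z|\leq12s$, and
\begin{equation}\label{eq:Z}
|Z|>\frac{12s^2}{e}\geq 12s.
\end{equation}
Call two vertices {\it partners} if each is a sole neighbor of the other. Let $F$ be the set of vertices with at least two partners in $Z$. By Lemma \ref{basic}, we have $F\subseteq\Gamma(p)$.

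\medskip
\noindent{\bf Claim} For each $x\in K$, the set $S(x)\cap F$ is a clique.

\medskip
\noindent{\bf Proof of the claim:} Suppose that $y,y'\in S(x)\cap F$ are distinct and non-adjacent. Choose a partner $u\in Z\setminus\{x\}$ of $y$ and a partner $u'\in Z$ of $y'$. We have
$$|A(u)\cap A(u')|\geq |K|/2>12s>4s+3.$$
So there is a vertex $c\in A(u)\cap A(u')$ outside $\{x,y,y'\}\cup D(y)\cup D(y')$. By item 3 of Lemma \ref{basic}, $c$ is adjacent to both $y$ and $y'$. Hence $c\in S(y)\cap S(y')$.

The six vertices $p,x,u,c,y,y'$ are distinct; note that $u\neq y'$ since $u$ is adjacent to $y$. The vertices $x,u,c,y,y'$ all lie in $\Gamma(p)$, the first three lie in $S(p)$, and the last two lie in $S(x)$. So these five vertices have five different colors. Now use
$$p\leftarrow x,\quad x\leftarrow y',\quad y'\leftarrow c,\quad y\leftarrow c,\quad c\leftarrow u,\quad u\leftarrow y.$$
Only $y$ and $y'$ receive the same color. This contradiction proves the claim.

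\medskip
The clique $S(x)\cap F$ extends by $x$ and $p$, so it has at most $\omega-2\leq k-s+1-2e$ vertices. Put $R=\Gamma(p)\setminus F$. By (\ref{eq:K}), we obtain
\begin{equation}\label{eq:R}
|S(x)\cap R|\geq e\quad\mbox{for each } x\in K.
\end{equation}

Each $y\in R$ lies in $S(x)$ for at most $3s$ vertices $x\in Z$. Indeed, if there is such an $x$, then $|D(y)|\leq2s$; at most one such $x$ is a partner of $y$, and the others lie in $D(y)$. Now count the pairs $(x,y)\in Z\times R$ with $y\notin S(x)$. By (\ref{eq:K}),
$$|R|\,(|Z|-3s)\leq 3s|Z|,$$
and (\ref{eq:Z}) gives $|R|\leq 4s$. Finally, count the pairs with $y\in S(x)$. By (\ref{eq:R}),
$$e|Z|\leq 3s|R|\leq 12s^2.$$
This contradicts (\ref{eq:Z}). \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{exits}:} Every $u\in S(p)$ counted in neither Lemma \ref{heavy} nor Lemma \ref{poor} has the required property. There are at most $20s+24s^2/e\leq44s^2/e$ exceptions. \hfill$\square$

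\section{Proof of Lemma \ref{walk}}

Fix a state $\varphi$ with hole $r$. Throughout this section we assume, for a contradiction, that every state reached from $\varphi$ by at most $2T$ slides is stuck. Put
$$b=4(s+5)\quad\mbox{and}\quad B=b+\frac{b^2}{e}.$$
Since $e\leq s$, we have
\begin{equation}\label{eq:B}
B\leq\frac{20(s+5)^2}{e}=\frac{k}{5Q}.
\end{equation}
For each vertex $v$, define
$$I(v)=\left\{\begin{array}{ll} D_\varphi(v) & \mbox{if } |D_\varphi(v)|\leq b,\\ \emptyset & \mbox{otherwise.}\end{array}\right.$$
This set depends only on the initial state. We will allow the hole to enter $v$ only from a vertex of $I(v)$.

If the hole slides through distinct vertices $r=v_0,v_1,\ldots,v_\ell$, then each $v_i$ with $i<\ell$ ends with the color $\varphi(v_{i+1})$, and all vertices off the walk keep their colors. We define a weighted family of such walks, called {\it chains}. A chain of {\it order} $t$ is built from $t$ {\it strides}, each of one or two slides, and the division into strides is part of the chain. The only chain of order $0$ is the vertex $r$, with weight $1$. The last edge of every other chain will be open.

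Let $P$ be a chain of order $t<T$, with last vertex $p$ and final state $\psi$. If $t\geq1$, let $o$ be the vertex preceding $p$. If the last stride has two slides, let $o'$ be the vertex preceding $o$; the construction will ensure that $o'p$ is a non-edge. A {\it candidate} is a vertex $u\in S_\psi(p)$ satisfying the following conditions.
\begin{enumerate}
\item The vertex $u$ is not an exception in Lemma \ref{exits}.
\item If $o$ is defined, then $u\notin\Gamma(o)\cup\{o\}$.
\item If $o'$ is defined, then $\psi(u)\neq\psi(o')$ and $o'\notin S_\psi(u)$.
\end{enumerate}
Condition 2 excludes at most $\frac{3k}{5}+1$ vertices, because $op$ is open. Condition 3 excludes at most $2s+1$ vertices: if $o'\in S_\psi(u)$, then Lemma \ref{basic} gives $u\in D_\psi(o')$ and $|D_\psi(o')|\leq2s$. By (\ref{eq:small}), the number of candidates is at least
\begin{equation}\label{eq:forward}
\frac{2k}{5}-3s-1-\frac{44s^2}{e}\geq 0.39k.
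\end{equation}

For each candidate $u$ we propose strides of total weight $1$. If $pu$ is open, we propose the single slide to $u$, with weight $1$. Otherwise we fix $e$ vertices $y$ as in Lemma \ref{exits}. For each of them we propose the slide to $u$ followed by the slide to $y$, with weight $1/e$. The second slide is possible since $y$ is still a sole neighbor of $u$ after the first.

Now examine in order the one or two vertices entered by a proposed stride. Such a vertex $z$, entered from $z^-$, {\it passes} if
$$z\notin V(P)\quad\mbox{and}\quad z^-\in I(z).$$
If all of them pass, then $P$ followed by this stride is a chain of order $t+1$. Its weight is the product of the weights of its strides. Otherwise the stride is {\it rejected at} $(z^-,z)$, where $z$ is the first vertex which does not pass. Let $W_t$ be the total weight of the chains of order $t$.

We first show that little weight can reach a prescribed place. The {\it relative weight} of a continuation of a chain is the product of the weights of the added strides.

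\begin{lemma}\label{back}
Fix a chain $P_0$ of order $i$ and an integer $j\geq1$.
\begin{enumerate}
\item For each vertex $p$, the chains of order $i+j$ which extend $P_0$ and end at $p$ have total relative weight at most $B^j/b$.
\item For each pair $(z^-,z)$, the continuations of $P_0$ by $j$ accepted strides and one stride rejected at $(z^-,z)$ have total relative weight at most $\frac{25}{24}B^j$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} Read a chain backward from $p$. Each vertex has at most $b$ possible predecessors. So a stride with a prescribed last vertex has at most $b$ possibilities of weight $1$ and at most $b^2$ possibilities of weight $1/e$. This gives a factor $B$ for each of the last $j-1$ strides. The remaining stride has both ends prescribed, and contributes at most $1+b/e=B/b$. This proves item 1.

For item 2, suppose first that $z$ is the first vertex entered by the rejected stride. Then the chain ends at $z^-$, and the proposed strides which begin by entering $z$ have total weight at most $1$. This case contributes at most $B^j/b$. Suppose next that $z$ is the second vertex entered. Then $z^-$ has passed, so the chain ends in $I(z^-)$, and the stride has weight $1/e$. This case contributes at most $B^j/e$. Item 2 follows from $b\geq24$ and $e\geq1$. \hfill$\square$

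\medskip
Next we trace each rejection to an earlier stride. A stride {\it fills} the one or two vertices to which it gives a color. Every vertex of a chain except the last is filled by exactly one stride, and its color does not change afterward.

\begin{lemma}\label{cause}
Suppose that a stride proposed for a chain $P$ of order $t$ is rejected at $(z^-,z)$. Then there are an index $i$ with $1\leq i<t$ and a vertex $w$ filled by the $i$-th stride of $P$ such that one of the following holds.
\begin{enumerate}
\item $z=w$.
\item $z\in\Gamma(w)$, and $z^-$ is the only neighbor of $z$ whose color in $\varphi$ is the new color of $w$.
\item $z\in\Gamma(w)$ and $t-i\geq\frac{s+8}{2}$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} We keep the notation $p,o,o',u,y,\psi$ from the construction. Thus $(z^-,z)$ is $(p,u)$ or $(u,y)$. The vertices filled by the $t$-th stride are $o$ and, if it is defined, $o'$. There are three cases.

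\medskip
\noindent{\bf Case 1:} $z\in V(P)$. Clearly $z\neq p$. We have $u\neq o$ by condition 2, and $u\neq o'$ because $o'p$ is a non-edge. We have $y\neq o$ by condition 2, and $y\neq o'$ by condition 3. Hence $z$ was filled by a stride before the $t$-th, and item 1 holds.

\medskip
In the other two cases $z\notin V(P)$, so the walk up to $z$ has distinct vertices. The state obtained by sliding on to $z$ is stuck. In that state every color of $L(z)$ appears on $\Gamma(z)$.

\medskip
\noindent{\bf Case 2:} $z\notin V(P)$ and $z^-\in S_\varphi(z)$. In $\varphi$, the color $\varphi(z^-)\in L(z)$ appears on no neighbor of $z$ other than $z^-$. When the hole reaches $z$, the vertex $z^-$ has lost this color. So some earlier vertex $w\in\Gamma(z)$ of the walk has $\varphi(z^-)$ as its new color.

Suppose $(z^-,z)=(p,u)$. Then $w\neq o$ by condition 2. Also $w\neq o'$, because the new color of $o'$ is $\varphi(o)\neq\varphi(p)$.

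Suppose $(z^-,z)=(u,y)$. As $u$ has passed, $\psi(u)=\varphi(u)$. We have $w\neq p$ because $py$ is a non-edge. We have $w\neq o$ because the new color of $o$ is $\varphi(p)\neq\varphi(u)$. Finally $w\neq o'$ by condition 3.

Either way $w$ was filled by a stride before the $t$-th, and item 2 holds.

\medskip
\noindent{\bf Case 3:} $z\notin V(P)$ and $z^-\in D_\varphi(z)$. Since $z$ does not pass, $|D_\varphi(z)|>b$. Let $m$ be the number of neighbors of $z$ which precede it on the walk. The other neighbors still have their colors from $\varphi$, and they supply at least $k-m$ colors of $L(z)$. Applying (\ref{eq:D}) to $\varphi$, we get
$$4s+20<|D_\varphi(z)|\leq 2(s-1+m).$$
So $m\geq s+12$. Setting aside $p$ and $u$, at least $s+10$ neighbors of $z$ were filled by strides of $P$. This involves at least $\frac{s+10}{2}$ different strides, and the earliest of them gives item 3. \hfill$\square$

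\medskip
\noindent{\bf Proof of Lemma \ref{walk}:} We prove by induction on $t$ that
\begin{equation}\label{eq:grow}
W_{t+1}\geq\frac k5\,W_t\quad\mbox{for } 0\leq t<T.
\end{equation}
Fix the first $i$ strides of a chain. They determine the at most two vertices $w$ filled by the $i$-th stride, and their new colors. So items 1 and 2 of Lemma \ref{cause} allow at most $2\Delta$ pairs $(z^-,z)$ each, and item 3 allows at most $2\Delta^2$ pairs. Write $j=t-i$. By Lemma \ref{back}, the total weight of the chains of order $t$ followed by a rejected stride is at most
$$\frac{25}{24}\Bigg(4\Delta\sum_{1\leq j<t}B^jW_{t-j}+2\Delta^2\sum_{\frac{s+8}{2}\leq j<t}B^jW_{t-j}\Bigg).$$
The induction hypothesis and (\ref{eq:B}) give $B^jW_{t-j}\leq Q^{-j}W_t$. Since $Q\geq50$, we have $\sum_{j\geq1}Q^{-j}\leq\frac1{49}$. Using also $Q^{-1}\leq100(s+5)^2/k$, we have
$$\sum_{j\geq\frac{s+8}{2}}Q^{-j}\leq\frac{50}{49}\cdot\frac{100(s+5)^2}{k}\cdot7^{-(s+6)}\leq\frac{0.0045}{k},$$
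where the middle expression is largest at $s=1$. As $\Delta\leq1.001k$, the rejected weight is at most $(0.09+0.01)kW_t$. By (\ref{eq:forward}), the proposed weight is at least $0.39kW_t$. Thus $W_{t+1}\geq0.29kW_t$, which proves (\ref{eq:grow}).

Now apply item 1 of Lemma \ref{back} to the chain of order $0$, and sum over the last vertex. We obtain
$$\left(\frac k5\right)^T\leq W_T\leq nB^T\leq n\left(\frac{k}{5Q}\right)^T.$$
Hence $Q^T\leq n$, contrary to the choice of $T$. This proves Lemma \ref{walk}, and with it Theorem \ref{submain}. \hfill$\square$

\section{Proofs of Theorem \ref{main} and Corollary \ref{local}}

\noindent{\bf Proof of Theorem \ref{main}:} If $k>\Delta$, the uncolored vertex has a free color. So assume $k\leq\Delta$. Since $2\log_{50}n\leq\ln n$, it is enough to find $s$ and $e$ as in Theorem \ref{submain}.

\medskip
\noindent{\bf Case 1:} $k$ is given by item 1. Put $\gamma=\Delta-\omega$ and $f=\lfloor3000(\gamma+12)^2/\Delta\rfloor$. Then $k=\Delta-\lfloor\gamma/2\rfloor+f$, so $0\leq f\leq\lfloor\gamma/2\rfloor$. Take
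$$s=\lfloor\gamma/2\rfloor+1\quad\mbox{and}\quad e=\lfloor f/2\rfloor+1.$$
We have $e\leq s$, $k+s-1\geq\Delta$, and $k-s+3-2e\geq\Delta-2\lfloor\gamma/2\rfloor\geq\omega$. From
$$\frac{3000(\gamma+12)^2}{\Delta}<f+1\leq\frac{\gamma+12}{2}$$
we get $\gamma<\Delta/6000$, and so $k\geq5\Delta/6$. Therefore
$$ek\geq\frac{f+1}{2}\cdot\frac{5\Delta}{6}\geq1250(\gamma+12)^2\geq5000(s+5)^2.$$

\noindent{\bf Case 2:} $k$ is given by item 2. Take $s=e=\lfloor\epsilon(\Delta+1-\omega)\rfloor$. Then $k=\Delta+1-s$, so $s\geq1$. We have $k-s+3-2e=\Delta+4-4s\geq\omega$. Also $k\geq(\epsilon^{-1}-1)s\geq180000s$, and hence $ek\geq5000(6s)^2\geq5000(s+5)^2$. \hfill$\square$

\medskip
For the corollary we use the following theorem.

\begin{theorem}[Rozho\v{n} and Ghaffari \cite{rg}]\label{decomp}
There is a deterministic LOCAL algorithm which, in $(\log n)^{O(1)}$ rounds, partitions the vertices of an $n$-vertex graph into $O(\log n)$ classes such that every component of the subgraph induced by a class has diameter $O(\log n)$.
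\end{theorem}

\noindent{\bf Proof of Corollary \ref{local}:} Let $h=\lceil8+\ln n\rceil$. Apply Theorem \ref{decomp} to the graph which joins two vertices when their distance in $G$ is at most $2h+2$. Start with the empty coloring and treat the classes in turn. Each component $C$ of the current class gathers the lists and colors within distance $h+1$ of $C$ in $G$. It then colors its vertices one at a time, using repairs from Theorem \ref{main}. These repairs change only vertices within distance $h$ of $C$. Different components of a class are at distance more than $2h+2$ in $G$, so their repairs do not interfere. Each class takes $(\log n)^{O(1)}$ rounds. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{be} \'E.~Bamas and L.~Esperet, Distributed coloring of graphs with an optimal number of colors, in {\it Proc. STACS 2019}.

\bibitem{bern} A.~Bernshteyn, A fast distributed algorithm for $(\Delta+1)$-edge-coloring, {\it J. Combin. Theory Ser. B}, {\bf 152} (2022), 319--352.

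\bibitem{bk} O.~V. Borodin and A.~V. Kostochka, On an upper bound of a graph's chromatic number, depending on the graph's degree and density, {\it J. Combin. Theory Ser. B}, {\bf 23} (1977), 247--250.

\bibitem{brooks} R.~L. Brooks, On colouring the nodes of a network, {\it Proc. Cambridge Philos. Soc.}, {\bf 37} (1941), 194--197.

\bibitem{cr} D.~W. Cranston and L.~Rabern, Graphs with $\chi=\Delta$ have big cliques, {\it SIAM J. Discrete Math.}, {\bf 29} (2015), 1792--1814.

\bibitem{dp} M.~Delcourt and L.~Postle, On the list coloring version of Reed's conjecture, {\it Electron. Notes Discrete Math.}, {\bf 61} (2017), 343--349.

\bibitem{gp} J.~Greb\'{\i}k and O.~Pikhurko, Measurable versions of Vizing's theorem, {\it Adv. Math.}, {\bf 374} (2020), 107378.

\bibitem{klp} A.~D. King, L.~Lu, and X.~Peng, A fractional analogue of Brooks' theorem, {\it SIAM J. Discrete Math.}, {\bf 26} (2012), 452--471.

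\bibitem{mrbook} M.~Molloy and B.~Reed, {\it Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{mr} M.~Molloy and B.~Reed, Colouring graphs when the number of colours is almost the maximum degree, {\it J. Combin. Theory Ser. B}, {\bf 109} (2014), 134--195.

\bibitem{ma} T.~Murff and X.~D. Arsiwalla, Palette orders, a local Reed-type inequality, and the Berge--F\"uredi bound, arXiv:2612.39835.

\bibitem{ps} A.~Panconesi and A.~Srinivasan, The local nature of $\Delta$-coloring and its algorithmic applications, {\it Combinatorica}, {\bf 15} (1995), 255--280.

\bibitem{rv} B.~Rabern and C.~Vlessis, A partition proof of the Borodin--Kostochka conjecture, arXiv:2612.39535.

\bibitem{reed} B.~Reed, $\omega$, $\Delta$, and $\chi$, {\it J. Graph Theory}, {\bf 27} (1998), 177--212.

\bibitem{reed1} B.~Reed, A strengthening of Brooks' theorem, {\it J. Combin. Theory Ser. B}, {\bf 76} (1999), 136--149.

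\bibitem{ros} M.~Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, {\it Electron. J. Combin.}, {\bf 27}(3) (2020), P3.43.

\bibitem{rg} V.~Rozho\v{n} and M.~Ghaffari, Polylogarithmic-time deterministic network decomposition and distributed derandomization, in {\it Proc. STOC 2020}, 350--363.

\bibitem{wang} H.~Wang, A proof of the Borodin--Kostochka conjecture, arXiv:2612.33470.

\end{thebibliography}
\end{document}
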